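\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\ku}{\Bbbk}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\mg}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{Stab}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\rad}{\operatorname{rad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title{Dynamical twists in arbitrary Hopf algebras}
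\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to gauge equivalence, the dynamical twists in any Hopf algebra $H$, over any field, with base any $H$-comodule algebra $L$. They correspond to classes of pairs $(K,Q)$, subject to one isomorphism condition, where $Q$ is a finitely generated generator of the category of $L$-modules and $K=\End_L(Q)$ is an $H$-comodule algebra. Thus $K$ is finite-dimensional whenever $L$ is. This extends theorems of Etingof--Nikshych and Mombelli, in which $H$ is finite-dimensional. For stably finite $H$ we determine when $K$ can be chosen to be a matrix algebra over $L$ for all finite-dimensional $L$. For finite-dimensional $H$ and split semisimple $L$ we reduce the isomorphism condition to an equality of multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical twists go back to \cite{B}, \cite{BBB}. For a Hopf algebra $H$ and a finite Abelian group $A$ of group-like elements, they are the functions $\widehat A\to H\ot H$ that solve a shifted form of Drinfeld's cocycle equation. They give rise to weak Hopf algebras and, when $H$ is quasitriangular, to solutions of the dynamical Yang--Baxter equation \cite{EN2}. Such a function is an element of $H\ot H\ot\ku A$, and the equation keeps its meaning when $\ku A$ is replaced by any left $H$-comodule algebra $L$, called the base \cite{DM}, \cite{M2}.

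\medbreak

For the group algebra of a finite group and an Abelian base, the classification is due to Etingof and Nikshych \cite{EN1}, and Ostrik interpreted it through module categories \cite{O}. Mombelli \cite{M1} extended it to finite-dimensional Hopf algebras over an algebraically closed field of characteristic $0$. In his theorem, gauge classes correspond to classes of \emph{dynamical data} $(K,\{V_\lambda\})$, where $K$ is a semisimple $H$-simple comodule algebra whose simple modules $V_\lambda$ have prescribed Yan--Zhu stabilizers. In \cite{M2} he allowed the base to be any Hopf subalgebra of a finite-dimensional $H$, and showed that dynamical data produce twists and that all twists arise in this way. Both papers rest on the theory of exact module categories over a finite tensor category.

\medbreak

Here we obtain the classification with no hypothesis on the field, the Hopf algebra or the base. The antipode need not be bijective, and the base need not be finite-dimensional, semisimple, $H$-simple or contained in $H$. Tensor products are algebraic throughout; twists in completed tensor products are not considered.

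In place of module categories we use Hopf modules whose coassociativity is modified by the twist. Every twist has such a module $Q$ which is a finitely generated generator over $L$, and $K=\End_L(Q)$ is then a comodule algebra in the ordinary sense. Twists over a finite-dimensional base are therefore governed by finite-dimensional algebras, however large $H$ is.

The method has several antecedents. A base together with a twist is a comodule algebra in the quasi-Hopf sense of Hausser and Nill \cite{HN}, and the proof of Proposition \ref{can} is a computation of their kind. Removing a cocycle by passing to an endomorphism algebra is familiar in operator algebras \cite{PR}. For trivial base, the relation between twists and coactions on matrix algebras has an analytic counterpart in De Commer's work \cite{DC}. Our freeness arguments are adapted from Skryabin \cite{S1}.

\medbreak

Section \ref{prelim} fixes the notation. In Section \ref{twists} we introduce twisted Hopf modules and dynamical data, and we pass from data to twists and back. The classification is Theorem \ref{main}.

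\smallbreak

Section \ref{shape} asks how close to $L$ the algebra $K$ can be chosen. Theorem \ref{simple} gives conditions under which $K$ is $H$-simple and Morita equivalent to $L$. It follows that the theorem of \cite{M1} holds for every Hopf algebra, with $K$ still finite-dimensional (Corollary \ref{abelian}). Theorem \ref{ss} shows that, for finite-dimensional $H$, the isomorphisms of stabilizers in \cite{M1} can be replaced by finitely many equalities of integers. For a general base, $K$ cannot always be chosen Morita equivalent to $L$. Theorem \ref{matrix} characterizes the stably finite Hopf algebras for which it can, for all finite-dimensional $L$, by a condition on $\Ext^2$ of comodules.

\smallbreak

Section \ref{examples} treats group algebras of arbitrary groups, answers the question on Taft algebras raised at the end of \cite{M1}, and gives two counterexamples.

\section{Preliminaries}\label{prelim}

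\subsection{Notation}
We fix a field $\ku$, a Hopf algebra $H$ over $\ku$ with counit $\eps$ and antipode $\Ss$, and a nonzero left $H$-comodule algebra $L$ with coaction $\delta(l)=l_{(-1)}\ot l_{(0)}$. An ideal $I$ is \emph{costable} if $\delta(I)\subseteq H\ot I$, and $L$ is \emph{$H$-simple} if $0$ and $L$ are its only costable two-sided ideals. For comodule algebras $K,K'$, a \emph{Hopf bimodule} is a $(K,K')$-bimodule and left $H$-comodule whose two actions are colinear.

The symbols $\Delta_i$, $\eps_i$ mean $\Delta$, $\eps$ applied to the $i$-th tensor factor. A map defined on a space $M$ is applied to $H^{\ot n}\ot M$ through the last factor. Thus $\delta(J)=(\id\ot\id\ot\delta)(J)$ for $J\in H\ot H\ot L$, and a map $\rho:M\to H\ot M$ has iterates $\rho^n:M\to H^{\ot n}\ot M$. A bilinear operation $(m,v)\mapsto m\cdot v$ (an action, an evaluation or a tensor product) is extended by
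$$(x\ot m)\cdot(y\ot v)=xy\ot m\cdot v,\qquad x,y\in H^{\ot n}.$$

Put $R_n=H^{\ot n}\ot L$. We let $L$ act on $R_n$, and on any $R_n$-module, through the algebra map $\delta^n:L\to R_n$, unless we say otherwise. This applies in particular to $H^{\ot n}\ot M$ for a left $L$-module $M$. An $L$-linear map $r:M\to H^{\ot n}\ot M$ will be called \emph{regular} if
\begin{equation}\label{canmap}
R_n\ot_LM\to H^{\ot n}\ot M,\qquad \xi\ot m\mapsto \xi\, r(m),
\end{equation}
is bijective. Every $L$-linear map from $M$ to an $R_n$-module is then $F\circ r$ for a unique $R_n$-linear map $F$.

\begin{lema}\label{regular}
If $\rho:M\to H\ot M$ is regular, so are $\Delta_1\rho$, $\eps_1\rho$ and all $\rho^n$.
\end{lema}
\begin{proof}
For the first two maps, extend scalars in \eqref{canmap} along $\Delta:H\to H\ot H$ and $\eps:H\to\ku$. If $\rho^n$ is regular, extension of scalars along $\delta:R_n\to R_{n+1}$ gives
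$$R_{n+1}\ot_LM\simeq H^{\ot n}\ot(R_1\ot_LM)\simeq H^{\ot n}\ot H\ot M,$$
and this composite sends $1\ot m$ to $\rho^{n+1}(m)$.
\end{proof}

\subsection{Generators}
Elements of $\Hom_L(M,N)$ act on the right of $M$, so $M$ is an $(L,\End_L(M))$-bimodule. A left $L$-module $Q$ is a \emph{generator} if $L$ is a direct summand of some $Q^n$.

\begin{lema}\label{morita}
Let $Q$ be a generator, $K=\End_L(Q)$, and $L\to R$ an algebra map.
\begin{enumerate}
\item The evaluation $Q\ot_K\Hom_L(Q,N)\to N$ is bijective for every left $L$-module $N$.
\item If $\xi\in R$ and $\xi\ot q=0$ in $R\ot_LQ$ for all $q$, then $\xi=0$.
\item The automorphisms of the $(R,K)$-bimodule $R\ot_LQ$ are the maps $\xi\ot q\mapsto\xi u\ot q$, where $u\in R$ is invertible and commutes with $L$.
\end{enumerate}
\end{lema}
\begin{proof}
The composition map $\Hom_L(M,Q)\ot_K\Hom_L(Q,N)\to\Hom_L(M,N)$ is bijective for $M=Q$, hence for direct summands of $Q^n$. Taking $M=L$ gives (1). By Morita's theorem \cite[Theorem 17.8]{AF}, $Q$ is finitely generated and projective over $K$, and $\End_K(Q)=L$. So $\xi\mapsto(q\mapsto\xi\ot q)$ is an isomorphism of $L$-bimodules $R\to\Hom_K(Q,R\ot_LQ)$. This gives (2). Under it the centralizer of $L$ corresponds to the $L$-linear maps, which gives (3).
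\end{proof}

\subsection{Stabilizers}\label{stab}
For infinite-dimensional $H$ we use a predual of the Yan--Zhu stabilizer. Let $K$ be a left $H$-comodule algebra and $V,V'$ finite-dimensional left $K$-modules. Define the left $H$-module
$$\Sigma_K(V,V')=(H\ot V'^*)\ot_KV,$$
where $(h\ot f)k=hk_{(-1)}\ot fk_{(0)}$. The tensor--Hom adjunction gives, for every left $H$-module $X$, a natural isomorphism
\begin{equation}\label{adj}
\Hom_H(\Sigma_K(V,V'),X)\simeq\Hom_K(V,X\ot V').
\end{equation}
For finite-dimensional $H$ and $K$, the stabilizer $\St_K(V,V')$ represents the functor $X\mapsto\Hom_K(X\ot V,V')$, see \cite{AM}. Since $\Hom_K(X^*\ot V,V')\simeq\Hom_K(V,X\ot V')$ for finite-dimensional $X$, in that case $\St_K(V,V')\simeq\Sigma_K(V,V')^*$.

\section{Dynamical twists over a comodule algebra}\label{twists}

\begin{defi}[cf.\ \cite{DM}, \cite{M2}]
A \emph{dynamical twist for $H$ with base $L$} is an invertible element $J\in H\ot H\ot L$ such that
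\begin{align}
\label{d1} J\,\delta^2(l)&=\delta^2(l)\,J\qquad(l\in L),\\
\label{d2} \Delta_1(J)\,\delta(J)&=\Delta_2(J)\,(1\ot J),\\
\label{d3} \eps_1(J)&=\eps_2(J)=1.
\end{align}
A \emph{gauge transformation} is an invertible $t\in H\ot L$ that commutes with $\delta(L)$ and has $\eps_1(t)=1$. The twists \emph{gauge equivalent} to $J$ are the elements
$$J^t=\Delta_1(t)^{-1}\,J\,\delta(t)\,(1\ot t).$$
\end{defi}

For $L=\ku A$ as in \cite{M1}, with minimal idempotents $P_\lambda$, the substitutions $J=\sum_\lambda J(\lambda)\ot P_{\lambda^{-1}}$ and $t=\sum_\lambda t(\lambda)\ot P_{\lambda^{-1}}$ give the definitions used there. We write $J=J^1\ot J^2\ot J^3$ and $J^{-1}=\Phi=\Phi^1\ot\Phi^2\ot\Phi^3$.

\subsection{Hopf modules coming from dynamical twists}
Let $J$ be a dynamical twist.

\begin{defi}
A \emph{$J$-Hopf module} is a left $L$-module $M$ with an $L$-linear map $\rho:M\to H\ot M$, $\rho(m)=m_{(-1)}\ot m_{(0)}$, such that
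\begin{equation}\label{hopfmod}
\eps_1\rho(m)=m,\qquad \Delta_1\rho(m)=J\,\rho^2(m).
\end{equation}
\end{defi}

An $L$-submodule $N$ with $\rho(N)\subseteq H\ot N$ is a \emph{subobject}; both $N$ and $M/N$ are then $J$-Hopf modules. If $W$ is a left $H$-comodule, then $M\ot W$ is a $J$-Hopf module, with $L$ acting on $M$ and $\rho(m\ot w)=\rho(m)\cdot\rho(w)$.

\begin{prop}\label{can}
The structure map $\rho$ of a $J$-Hopf module $M$ is regular.
\end{prop}
\begin{proof}
Let $\gamma$ be the map \eqref{canmap} for $\rho$. Put $\alpha=\Ss(J^1)J^2\ot J^3$ and define
$$\theta:H\ot M\to R_1\ot_LM,\qquad\theta(h\ot m)=(h\Ss(m_{(-1)})\ot1)\,\alpha\ot m_{(0)}.$$
Applying $a\ot b\ot z\mapsto\Ss(a)b\ot z$ to \eqref{d1} and to \eqref{hopfmod} we get
\begin{align*}
(\Ss(l_{(-1)})\ot1)\,\alpha\,\delta(l_{(0)})&=(1\ot l)\,\alpha,\\
(\Ss(m_{(-1)})\ot1)\,\alpha\,\rho(m_{(0)})&=1\ot m.
\end{align*}
By the first identity $\theta$ is $R_1$-linear, and by the second $\gamma\theta=\id$. From $\rho^2(m)=\Phi\,\Delta_1\rho(m)$ we obtain
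$$\theta(\rho(m))=w\ot m,\qquad w=(\Phi^1\Ss(\Phi^2)\ot1)\,\alpha\,\delta(\Phi^3).$$
Write \eqref{d2} as $(1\ot J)\,\delta(\Phi)=\Delta_2(\Phi)\,\Delta_1(J)$ and apply $a\ot b\ot c\ot l\mapsto a\Ss(b)c\ot l$. The left side becomes $w$ and the right side becomes $\eps_2(\Phi)\eps_1(J)=1$. So the $R_1$-linear map $\theta\gamma$ fixes every $1\ot m$, and $\theta\gamma=\id$.
\end{proof}

\begin{lema}\label{hom}
Let $M,N$ be $J$-Hopf modules, with $M$ finitely generated over $L$.
\begin{enumerate}
\item Every $L$-linear map $M\to H^{\ot n}\ot N$ has the form $m\mapsto\rho^n(m)\cdot c$ for a unique $c\in H^{\ot n}\ot\Hom_L(M,N)$.
\item There is a unique $H$-comodule structure on $\Hom_L(M,N)$ such that $\rho(m\cdot f)=\rho(m)\cdot\rho(f)$. For these structures composition is colinear and $\id_M$ is coinvariant.
\end{enumerate}
\end{lema}
\begin{proof}
(1) Since $\rho^n$ is regular, the maps in question correspond to the $R_n$-linear maps $H^{\ot n}\ot M\to H^{\ot n}\ot N$. These correspond in turn to the maps $M\to H^{\ot n}\ot N$ that are linear for the action of $L$ on $N$ alone. As $M$ is finitely generated, the latter form the space $H^{\ot n}\ot\Hom_L(M,N)$.

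(2) By (1) the formula defines $\rho(f)$, and applying $\eps_1$ gives the counit axiom. Moreover
$$\rho^2(m)\cdot\rho^2(f)=\rho^2(m\cdot f)=\Phi\,\Delta_1\big(\rho(m)\cdot\rho(f)\big)=\rho^2(m)\cdot\Delta_1\rho(f),$$
so $\rho^2(f)=\Delta_1\rho(f)$ by the uniqueness in (1). The last two assertions also follow from that uniqueness.
\end{proof}

\subsection{Dynamical data}

\begin{defi}
A \emph{dynamical datum} for $(H,L)$ is a pair $(K,Q)$, where $K$ is a left $H$-comodule algebra with coaction $\delta_K$ and $Q$ is an $(L,K)$-bimodule, such that:
\begin{enumerate}
\item[(D1)] $Q$ is a finitely generated generator over $L$, and $K=\End_L(Q)$;
\item[(D2)] $(H\ot L)\ot_LQ\simeq H\ot Q$ as $(H\ot L,K)$-bimodules, where $K$ acts on $H\ot Q$ through $\delta_K$.
\end{enumerate}
The datum $(K,Q)$ is \emph{equivalent} to $(K',Q')$ if there is a Hopf $(K,K')$-bimodule $P$ such that $Q\ot_KP\simeq Q'$ as $(L,K')$-bimodules.
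\end{defi}

As in \cite{M1}, the isomorphism in (D2) is not part of the datum and satisfies no coherence condition. Proposition \ref{equiv} will show that equivalence of data is an equivalence relation.

\subsection{The twist attached to a dynamical datum}
Let $(K,Q)$ be a dynamical datum. An isomorphism as in (D2) is the same as a regular map $\rho:Q\to H\ot Q$ with $\rho(qk)=\rho(q)\cdot\delta_K(k)$. We call such a map \emph{admissible} if moreover $\eps_1\rho=\id$. Admissible maps exist: by Lemma \ref{regular}, $\eps_1\rho$ is a bimodule automorphism of $Q$, and we may replace $\rho$ by $\rho\circ(\eps_1\rho)^{-1}$.

\begin{prop}\label{exchange}
For each admissible $\rho$ there is a unique $J\in R_2$ such that $\Delta_1\rho=J\rho^2$, and it is a dynamical twist. As $\rho$ runs over the admissible maps, $J$ runs over one full gauge equivalence class, which we denote by $T(K,Q)$.
\end{prop}
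\begin{proof}
The maps $r=\Delta_1\rho$ and $r=\rho^2$ are regular, and both satisfy $r(qk)=r(q)\cdot\delta_K^2(k)$. They therefore define two isomorphisms of $(R_2,K)$-bimodules $R_2\ot_LQ\to H\ot H\ot Q$. Lemma \ref{morita} gives a unique $J$ with $\Delta_1\rho=J\rho^2$, and shows that it is invertible and satisfies \eqref{d1}. Next,
\begin{align*}
\Delta_1\Delta_1\rho(q)&=\Delta_1(J)\,\rho\big(\Delta_1\rho(q)\big)=\Delta_1(J)\,\delta(J)\,\rho^3(q),\\
\Delta_2\Delta_1\rho(q)&=\Delta_2(J)\,\Delta_2\rho^2(q)=\Delta_2(J)\,(1\ot J)\,\rho^3(q).
\end{align*}
The left sides agree and $\rho^3$ is regular, so \eqref{d2} follows from Lemma \ref{morita} (2). In the same way $\rho=\eps_i(J)\rho$, for $i=1,2$, gives \eqref{d3}.

By Lemma \ref{morita}, the admissible maps are exactly the maps $\rho'$ with $\rho=t\rho'$ for a gauge transformation $t$. For these we have $\Delta_1\rho=\Delta_1(t)\,\Delta_1\rho'$ and $\rho^2=(1\ot t)\,\delta(t)\,\rho'^2$. Since $1\ot t$ commutes with $\delta(t)\in H\ot\delta(L)$, the twist of $\rho'$ is $J^t$.
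\end{proof}

\begin{prop}\label{equiv}
The datum $(K,Q)$ is equivalent to $(K',Q')$ if and only if $T(K,Q)=T(K',Q')$.
\end{prop}
\begin{proof}
Fix an admissible map for $(K,Q)$, with twist $J$. It makes $Q$ a $J$-Hopf module. Suppose that $Q'\simeq Q\ot_KP$ for a Hopf bimodule $P$. The formula $\rho'(q\ot p)=\rho(q)\cdot\rho(p)$ is well defined on $Q\ot_KP$, makes it a $J$-Hopf module, and is compatible with $\delta_{K'}$. By Proposition \ref{can}, $\rho'$ is regular. Hence it is an admissible map for $(K',Q')$ with twist $J$.

Conversely, suppose that the two gauge classes agree. By Proposition \ref{exchange}, $(K',Q')$ has an admissible map with the same twist $J$. The coactions that Lemma \ref{hom} puts on $\End_L(Q)$ and $\End_L(Q')$ are $\delta_K$ and $\delta_{K'}$, by uniqueness. So $P=\Hom_L(Q,Q')$ is a Hopf $(K,K')$-bimodule, and $Q\ot_KP\simeq Q'$ by Lemma \ref{morita} (1).
\end{proof}

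\subsection{The datum attached to a dynamical twist}
Let $J$ be a dynamical twist. Write $J^{-1}=\sum_{i=1}^sh_i\ot q_i$, with $h_i\in H$ linearly independent and $q_i\in H\ot L$, and put
$$Q_J=\sum_{i=1}^s\delta(L)\,q_i\subseteq H\ot L,\qquad K_J=\End_L(Q_J).$$

\begin{prop}\label{exist}
The module $Q_J$ is a $J$-Hopf module and a finitely generated generator. For every $J$-Hopf module $Q$ that is a finitely generated generator, $(\End_L(Q),Q)$ is a dynamical datum whose gauge class contains $J$.
\end{prop}
\begin{proof}
On the $L$-module $M=H\ot L$ define $\rho(\xi)=\Phi\,\Delta_1(\xi)$. This map is $L$-linear by \eqref{d1}, and $\eps_1\rho=\id$ by \eqref{d3}. The element $J$ acts on $H\ot H\ot M=R_3$ as left multiplication by $\delta(J)$. So the second equation of \eqref{hopfmod} reduces to
$$\Delta_1(\Phi)=\delta(J)\,(1\ot\Phi)\,\Delta_2(\Phi),$$
which is \eqref{d2}. Thus $M$ is a $J$-Hopf module. Since $\rho(1)=\sum_ih_i\ot q_i$, we have
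$$\sum_ih_i\ot\rho(q_i)=\rho^2(1)=\delta(\Phi)\sum_i\Delta(h_i)\ot q_i\ \in\ H\ot H\ot Q_J.$$
Hence $\rho(q_i)\in H\ot Q_J$ for all $i$, and $Q_J$ is a subobject. It contains $1=\sum_i\eps(h_i)q_i$, so the $L$-linear map $\eps_1:Q_J\to L$ is onto and $Q_J$ is a generator.

For the second assertion, $\End_L(Q)$ is a comodule algebra by Lemma \ref{hom}. The structure map of $Q$ is admissible by Proposition \ref{can}, and its twist is $J$.
\end{proof}

\subsection{Main result}

\begin{teo}\label{main}
Let $H$ be any Hopf algebra over any field, and $L$ any nonzero left $H$-comodule algebra. The assignments $J\mapsto(K_J,Q_J)$ and $(K,Q)\mapsto T(K,Q)$ induce mutually inverse bijections
$$\left\{\begin{array}{c}\text{gauge equivalence classes}\\ \text{of dynamical twists}\\ J\in H\ot H\ot L\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{equivalence classes}\\ \text{of dynamical data}\\ (K,Q)\text{ for }(H,L)\end{array}\right\}.$$
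If $L$ is finite-dimensional, so are $K$ and $Q$ in every dynamical datum.
\end{teo}
\begin{proof}
By Propositions \ref{exchange} and \ref{equiv}, $T$ is well defined and injective on classes. By Proposition \ref{exist}, $T(K_J,Q_J)$ is the class of $J$. The last assertion follows from (D1).
\end{proof}

\section{The algebra $K$ of a dynamical datum}\label{shape}

An algebra is \emph{stably finite} if every one-sided invertible square matrix over it is invertible. Equivalently, any $n$ generators of a free module of rank $n$ form a basis. Commutative algebras and Noetherian algebras are stably finite, and the property passes to subalgebras and to matrix algebras.

\subsection{Case when $L$ is $H$-simple}
For a two-sided ideal $\mg$ of $L$ put $\mg^\circ=\delta^{-1}(H\ot\mg)$. It is the largest costable ideal contained in $\mg$. For $J=1$ the next lemma and its proof are due to Skryabin \cite{S1}; Proposition \ref{can} allows the argument to be used for any $J$.

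\begin{lema}\label{free}
Let $H$ be stably finite, $L$ finite-dimensional, and $M\neq0$ a finite-dimensional $J$-Hopf module. Let $\mg$ be a maximal ideal of $L$ for which $\dim(M/\mg M)/\dim(L/\mg)$ is largest, and write this number as $a/b$ with $a,b$ positive integers. If $\mg^\circ=0$, then $M^b\simeq L^a$ as $L$-modules.
\end{lema}
\begin{proof}
Put $N=M^b$. For every maximal ideal $\nn$ the module $N/\nn N$ is a quotient of $(L/\nn)^a$, and $N/\mg N\simeq(L/\mg)^a$. By Nakayama's lemma $N$ has $a$ generators $n_1,\dots,n_a$. By Proposition \ref{can} the $\rho(n_i)$ generate $H\ot N$ over $H\ot L$. Their images thus generate $H\ot N/\mg N$, which is free of rank $a$ over $H\ot L/\mg$. This algebra embeds in a matrix algebra over $H$, so it is stably finite and the images form a basis. If $\sum l_in_i=0$, then $\sum\delta(l_i)\rho(n_i)=0$. Hence $\delta(l_i)\in H\ot\mg$, that is, $l_i\in\mg^\circ=0$.
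\end{proof}

A Hopf subalgebra $L$ of $H$ is always $H$-simple. Indeed, let $I\neq L$ be a costable ideal and $x\in I$. Then $\eps(x)1=\Ss(x_{(1)})x_{(2)}\in I$, so $\eps(I)=0$, and therefore $x=x_{(1)}\eps(x_{(2)})=0$.

\begin{teo}\label{simple}
Assume that $L$ is $H$-simple and that one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is semisimple Artinian;
\item[(b)] $L$ is finite-dimensional and $H$ is stably finite;
\item[(c)] $L$ is a Hopf subalgebra with bijective antipode, and $H$ is projective as a right $L$-module.
\end{enumerate}
Then in every dynamical datum $Q$ is projective over $L$, so $K$ is Morita equivalent to $L$. Every class contains a datum in which $K$ has no costable left ideals other than $0$ and $K$. If $\ku$ is algebraically closed and $L$ has a nonzero finite-dimensional module, we can also require $K^{\co H}=\ku$.

In case \textup{(b)}, if $L$ has a one-dimensional module, then every datum has $Q\simeq L^d$ and $K\simeq M_d(L)$ as an algebra, for some $d$.
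\end{teo}
\begin{proof}
Let $M\ne0$ be a finitely generated $J$-Hopf module. We first show that $M$ is projective. This is clear in case (a), and follows from Lemma \ref{free} in case (b). In case (c), view both sides of $(H\ot L)\ot_LM\simeq H\ot M$ as modules over $1\ot L$. The right side is a direct sum of copies of $M$. The left side depends additively on the right $L$-module $H$, so it is a direct summand of a direct sum of copies of $(L\ot L)\ot_LM$, where $L$ acts diagonally on the right of $L\ot L$. As the antipode of $L$ is bijective, $a\ot b\mapsto b_{(1)}\ot ab_{(2)}$ is an isomorphism from the free $L$-bimodule onto this bimodule $L\ot L$. Hence $(L\ot L)\ot_LM\simeq L\ot M$ is free, and $M$ is projective.

Next, $M$ is a generator. Let $I$ be the sum of the images of all $L$-linear maps $f:M\to L$. It is a two-sided ideal, nonzero because $M$ is projective. By regularity $\delta\circ f=F\circ\rho$ for an $R_1$-linear map $F:H\ot M\to H\ot L$. Since $F$ is linear over $1\ot L$, its image lies in $H\ot I$. So $I$ is costable, and $I=L$.

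The first assertion follows. For the second, Zorn's lemma gives a maximal proper subobject of the finitely generated module $Q_J$; let $Q$ be the quotient. It is a finitely generated projective generator, and by Proposition \ref{exist} it gives a datum $(K,Q)$ for $J$. If $I$ is a costable left ideal of $K$, then $QI$ is a subobject, so $QI=0$ or $QI=Q$. As $Q\ot_K-$ is an equivalence, $I=0$ or $I=K$.

The algebra $K^{\co H}$ consists of the endomorphisms of the simple $J$-Hopf module $Q$, so it is a division algebra. If $X\ne0$ is a finite-dimensional right $L$-module, then $K^{\co H}$ acts on the nonzero finite-dimensional space $X\ot_LQ$. Hence it is finite-dimensional, and equals $\ku$ when $\ku$ is algebraically closed.

Finally, in case (b), the isomorphism $M^b\simeq L^a$ shows that the ratio in Lemma \ref{free} is the same for all maximal ideals. It is an integer for an ideal of codimension one, so the lemma applies with $b=1$.
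\end{proof}

Condition (c) holds for all Hopf subalgebras of a pointed Hopf algebra \cite{R}.

\subsection{Case when $L$ is semisimple}
We call an algebra \emph{split semisimple} if it is a finite product of matrix algebras over $\ku$.

\begin{teo}\label{ss}
Let $L$ be split semisimple, with simple modules $W_\lambda$, $\lambda\in\Lambda$. The gauge classes of dynamical twists with base $L$ correspond bijectively to the classes of pairs $(K,\{V_\lambda\}_{\lambda\in\Lambda})$, where $K$ is a split semisimple $H$-comodule algebra, the $V_\lambda$ are its simple modules, each listed once, and
\begin{equation}\label{sigma}
\Sigma_K(V_\lambda,V_\mu)\simeq\Sigma_L(W_\lambda,W_\mu)\quad\text{as $H$-modules, for all }\lambda,\mu.
\end{equation}
Two pairs are equivalent when some Hopf $(K,K')$-bimodule $P$ satisfies $P\ot_{K'}V'_\lambda\simeq V_\lambda$ for all $\lambda$.

If $H$ is finite-dimensional, \eqref{sigma} holds if and only if
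\begin{equation}\label{numerical}
\dim\Hom_K(V_\lambda,X\ot V_\mu)=\dim\Hom_L(W_\lambda,X\ot W_\mu)
\end{equation}
for all $\lambda,\mu$ and all simple $H$-modules $X$.
\end{teo}
\begin{proof}
Condition (D1) says that $Q=\bigoplus_\lambda W_\lambda\ot V_\lambda^*$ and $K=\prod_\lambda\End_\ku(V_\lambda)$, for nonzero finite-dimensional spaces $V_\lambda$. An $(H\ot L,K)$-bimodule $Y$ is determined up to isomorphism by the $H$-modules $W_\mu^*\ot_LY\ot_KV_\lambda$, where $L$ acts as $1\ot L$. For the two sides of (D2) these are $\Sigma_L(W_\lambda,W_\mu)$ and $\Sigma_K(V_\lambda,V_\mu)$. Similarly, $Q\ot_KP\simeq Q'$ if and only if $Q\ot_KP\ot_{K'}V'_\lambda\simeq W_\lambda$ for all $\lambda$, which means $P\ot_{K'}V'_\lambda\simeq V_\lambda$. The bijection now follows from Theorem \ref{main}.

Since $V_\lambda$ is a direct summand of $K$, the module $\Sigma_K(V_\lambda,V_\mu)$ is a direct summand of the free $H$-module $H\ot V_\mu^*$. The same applies to $L$. A finitely generated projective module over a finite-dimensional algebra is determined by the dimensions of its spaces of maps to the simple modules. So the last assertion follows from \eqref{adj}.
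\end{proof}

For finite groups, the description by multiplicities goes back to \cite{O}.

\begin{cor}\label{abelian}
Let $\ku$ be algebraically closed of characteristic $0$, let $H$ be any Hopf algebra, and let $A$ be a finite Abelian group of group-like elements. The gauge classes of dynamical twists $\widehat A\to H\ot H$ correspond bijectively to the classes of pairs $(K,\{V_\lambda\}_{\lambda\in\widehat A})$, where $K$ is a finite-dimensional, semisimple, $H$-simple comodule algebra with $K^{\co H}=\ku$, the $V_\lambda$ are its simple modules, and
$$\Sigma_K(V_\lambda,V_\mu)\simeq\Ind_A^H(\mu\lambda^{-1}).$$
\end{cor}
\begin{proof}
Take $L=\ku A$ and $W_\lambda=\ku_{\lambda^{-1}}$. By \eqref{adj}, $\Sigma_L(W_\lambda,W_\mu)\simeq\Ind_A^H(\mu\lambda^{-1})$. Apply Theorem \ref{ss} and Theorem \ref{simple} (a).
\end{proof}

For finite-dimensional $H$, taking duals as in subsection \ref{stab} turns this into the main theorem of \cite{M1}.

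\subsection{Case when $L$ is finite-dimensional}
Let $L$ be finite-dimensional. The simple $K$-modules correspond to the isomorphism classes of indecomposable summands of $Q$, and these include all indecomposable projective $L$-modules. Hence $K$ is Morita equivalent to $L$ exactly when $Q$ is projective.

The best possible case is $Q=L^d$, $K=M_d(L)$. Writing $\rho$ as a matrix, we see that $J$ has such a datum if and only if it is a matrix coboundary, that is,
\begin{equation}\label{cob}
\Delta_1(U)=J\,\delta(U)\,(1\ot U)\quad\text{for some }U\in GL_d(H\ot L).
\end{equation}
The counit axiom is automatic here, because \eqref{cob} makes $\eps_1(U)$ an invertible idempotent.

Recall that, for left $H$-comodules $W$ and $V$, the spaces $\Ext^n(W,V)$ in the category of comodules are the cohomology of the complex
\begin{equation}\label{cobar}
\begin{gathered}
C^n(W,V)=\Hom_\ku(W,H^{\ot n}\ot V),\\
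\partial f=f\rho+\sum_{i=1}^n(-1)^i\Delta_if+(-1)^{n+1}\rho f.
\end{gathered}
\end{equation}
Tensoring with $W$ sends $c\in C^n(\ku,V)=H^{\ot n}\ot V$ to the cochain $c_W\in C^n(W,V\ot W)$ given by $c_W(w)=c\cdot\rho^n(w)$.

\begin{teo}\label{matrix}
For a stably finite Hopf algebra $H$ the following are equivalent.
\begin{enumerate}
\item Every dynamical twist with finite-dimensional base satisfies \eqref{cob} for some $d\geq1$.
\item Every dynamical twist with finite-dimensional base $L$ has a datum in which $K$ is Morita equivalent to $L$.
\item For every finite-dimensional comodule $V$ and every class in $\Ext^2(\ku,V)$ there is a finite-dimensional comodule $W\neq0$ such that the image of the class in $\Ext^2(W,V\ot W)$ is zero.
\end{enumerate}
\end{teo}
\begin{proof}
Clearly (1) implies (2).

\smallbreak
\emph{(2) implies (3).} Represent the class by a cocycle $c$ with $\eps_1(c)=\eps_2(c)=0$. Let $L=\ku\oplus V$ with $V^2=0$. Then $J=1-c$ is a dynamical twist, since \eqref{d2} is the equation $\partial c=0$. As $L$ is local, (2) gives a $J$-Hopf module $Q\neq0$ that is free of finite rank. The quotient $W=Q/VQ$ is a comodule. Identify $Q$ with $L\ot W=W\oplus(V\ot W)$ as an $L$-module. The structure map of $Q$ is the tensor product coaction on $V\ot W$, and on $W$ it is $\rho_W+b$ for some $b\in C^1(W,V\ot W)$. The component in $H\ot H\ot V\ot W$ of the equation $\rho^2(w)=(1+c)\Delta_1\rho(w)$ reads $\partial b=c_W$.

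\smallbreak
\emph{(3) implies (1).} We construct a nonzero $J$-Hopf module that is free of finite rank, first modulo a nilpotent ideal and then by lifting.

\emph{Step 1: $L/\mg^\circ$ is $H$-simple for every maximal ideal $\mg$.} We follow \cite{S1}. We may assume $\mg^\circ=0$. As $\mg$ is prime, a product of two nonzero costable ideals is then nonzero. Let $M$ be a minimal nonzero costable ideal; thus $MM=M$. It is a Hopf module for the trivial twist. Choose a maximal ideal $\nn$ that maximizes the ratio of Lemma \ref{free} for $M$. Then $\nn^\circ M\subseteq\nn M\neq M$, so $\nn^\circ M=0$ by minimality, and $\nn^\circ=0$. By the lemma, a direct sum of copies of $M$ is a nonzero free module. Together with $MM=M$ this gives $ML=L$, that is, $M=L$.

\emph{Step 2.} Let $I=\bigcap_\mg\mg^\circ$, a nilpotent costable ideal. By Step 1, distinct ideals $\mg^\circ$ are comaximal, so $L/I$ is a finite product of $H$-simple comodule algebras $L_j$. The image of $J$ is a dynamical twist over each $L_j$. By Proposition \ref{exist} and Lemma \ref{free}, it has a nonzero Hopf module that is free of finite rank over $L_j$. Taking multiples, we make all these ranks equal. The direct sum is a $J$-Hopf module that is free over $L/I$.

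\emph{Step 3.} Passing successively to $L/I^2,L/I^4,\dots$, we are reduced to the following situation: $I$ is a costable ideal with $I^2=0$, and $\overline Q=(L/I)^d$ is a $J$-Hopf module. Put $Q=L^d$ and $N=IQ$, and lift the structure map of $\overline Q$ to an $L$-linear map $\rho:Q\to H\ot Q$.

For any $L$-module $Y$ let $\nabla:H\ot Y\to H\ot H\ot Y$ be $\nabla(z)=\Phi\,\Delta_1(z)$. It is $L$-linear and natural in $Y$. Let $\nabla_i$ be $\nabla$ applied to the tensor factors from the $i$-th on, with $Y$ the product of the factors after the $i$-th. Equation \eqref{d2} says that $\nabla_1\nabla=\nabla_2\nabla$. For $L$-linear maps $f:M\to H^{\ot n}\ot M'$, where $M,M'$ are $J$-Hopf modules, define $\partial f$ by \eqref{cobar} with $\nabla_i$ in place of $\Delta_i$.

Consider the defect $\omega=\rho^2-\nabla\rho$. The maps $\omega$ and $\eps_1\rho-\id$ are $L$-linear and vanish modulo $I$, so they vanish on $N$. Hence $N$ is a $J$-Hopf module and $\omega$ is a map $\overline Q\to H\ot H\ot N$. Expanding, and using $\nabla_1\rho=\rho\nabla$ and $\nabla_1\nabla=\nabla_2\nabla$ on $H\ot Q$, we find
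$$\partial\omega=\omega\rho-\nabla_1\omega+\nabla_2\omega-\rho\,\omega=0.$$

Let $V=\Hom_L(\overline Q,N)$, a finite-dimensional comodule by Lemma \ref{hom}. For a comodule $W$ and $f\in C^n(W,V\ot W)$ define the $L$-linear map
$$\widetilde f:\overline Q\ot W\to H^{\ot n}\ot N\ot W,\qquad\widetilde f(q\ot w)=\rho^n(q)\cdot f(w).$$
We have $\partial\widetilde f=\widetilde{\partial f}$ term by term. For the first term this is immediate, and for the last it follows from Lemma \ref{hom} (2). For the others, use $\nabla_i(x\cdot y)=\nabla_i(x)\cdot\Delta_i(y)$ and the identity $\nabla_i\rho^n=\rho^{n+1}$ on $\overline Q$.

For $W=\ku$ the map $f\mapsto\widetilde f$ is bijective, by Lemma \ref{hom} (1). So $\omega=\widetilde c$ for a cocycle $c\in C^2(\ku,V)$. By (3) there are a finite-dimensional $W\ne0$ and a cochain $b$ with $c_W=\partial b$. On the free module $Q\ot W$ consider the map $\sigma(q\ot w)=\rho(q)\cdot\rho(w)$. Its defect sends $q\ot w$ to $\omega(q)\cdot\rho^2(w)$, so it equals $\widetilde{c_W}=\partial\widetilde b$. Regard $\widetilde b$ as a map on $Q\ot W$ that vanishes on $N\ot W$, and put $\sigma'=\sigma-\widetilde b$. Since $\widetilde b\,\widetilde b=0$,
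$$\sigma'^2-\nabla\sigma'=(\sigma^2-\nabla\sigma)-(\widetilde b\,\sigma-\nabla\widetilde b+\sigma\,\widetilde b)=0.$$
Applying $\eps\ot\eps\ot\id$ shows that $\eps_1\sigma'$ is idempotent. It is the identity modulo $I$, hence invertible, hence the identity. So $(Q\ot W,\sigma')$ is a $J$-Hopf module, free of finite rank.
\end{proof}

Condition (3) holds whenever $H$ has a nonzero finite-dimensional projective comodule, for instance when $H$ is finite-dimensional or cosemisimple. Subsection \ref{counter} shows that it can fail.

\begin{rmk}
There are Hopf algebras, necessarily not stably finite, that are not flat over a finite-dimensional Hopf subalgebra $L$ \cite{S2}. Theorem \ref{main} classifies their dynamical twists by finite-dimensional data. We do not know whether $K$ can always be chosen Morita equivalent to $L$ in that situation.
\end{rmk}

\section{Some examples}\label{examples}

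From now on $\ku$ is algebraically closed.

\subsection{Dynamical twists for group algebras}
Let $G$ be any group, $A$ any subgroup, $H=\ku G$ and $L=\ku A$. Comodule algebras are $G$-graded algebras. By Theorem \ref{simple} (c), each class contains a datum in which all nonzero homogeneous elements of $K$ are invertible and the component of degree $1$ is $\ku$. That is, $K=\ku^\psi F$ is a twisted group algebra of a subgroup $F\subseteq G$.

Two such data are equivalent if and only if they are \emph{conjugate}. By this we mean that there are $g\in G$ and an algebra isomorphism $\phi:K\to K'$ that sends degree $f$ to degree $g^{-1}fg$ and identifies the bimodules $Q$ and $Q'$. Indeed, let $P$ give an equivalence. Then $P$ is an invertible bimodule, so $K=\End_{K'}(P)$, and $P$ is free over $K'$ on a homogeneous basis. The projection onto the summand spanned by one basis element $p$ preserves degrees, so it is a scalar. Thus $P=pK'$, and we take $g=\deg p$ and define $\phi$ by $kp=p\,\phi(k)$. Conversely, the same formulas construct $P$ from $g$ and $\phi$.

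By \eqref{adj}, $\Sigma_{\ku^\psi F}(V,V')\simeq\Ind_F^G(V\ot V'^*)$. So Theorem \ref{ss} gives the following.

\begin{cor}
Let $G$ be any group and $A$ a finite subgroup of order invertible in $\ku$, with irreducible representations $W_\lambda$. The gauge classes of dynamical twists for $\ku G$ with base $\ku A$ correspond to the conjugacy classes of pairs $(\ku^\psi F,\{V_\lambda\})$, where $F$ is a finite subgroup, $\ku^\psi F$ is semisimple with simple modules $V_\lambda$, and
$$\Ind_F^G(V_\lambda\ot V_\mu^*)\simeq\Ind_A^G(W_\lambda\ot W_\mu^*)\quad\text{for all }\lambda,\mu.$$
In particular there are finitely many gauge classes if $G$ has finitely many conjugacy classes of finite subgroups, as $GL_n(\mathbb Z)$ does.\qed
\end{cor}

For $G$ finite and $A$ Abelian, in characteristic $0$, this is the theorem of \cite{EN1}. For $A=1$, compare the result on group von Neumann algebras in \cite[Proposition 7.3]{DC}.

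\subsection{Dynamical twists for basic Hopf algebras}
The numerical criterion produces dynamical data without computing any stabilizer.

\begin{prop}
Let $H$ be finite-dimensional, with $H=\ku\Gamma\oplus\rad H$ for an Abelian group $\Gamma$ of group-like elements. Every finite-dimensional, semisimple, $H$-simple comodule algebra $K$ belongs to a dynamical datum with base $\ku A$, for some subgroup $A\subseteq\Gamma$.
\end{prop}
\begin{proof}
The simple $H$-modules are the characters $\chi\in\widehat\Gamma$, and $\widehat\Gamma$ acts on the simple $K$-modules by $V\mapsto\chi\ot V$. Let $Y$ be the direct sum of the modules in one orbit and $I$ its annihilator. All composition factors of $H\ot Y$ lie in that orbit. As $K$ is semisimple, $I$ annihilates $H\ot Y$, which means $\delta_K(I)\subseteq H\ot I$. Hence $I=0$ and the action is transitive.

Fix a simple module $V$, and let $A\subseteq\Gamma$ be the annihilator of its stabilizer in $\widehat\Gamma$. Then $V_{\chi|_A}=\chi\ot V$ labels the simple $K$-modules by $\widehat A$, and $\chi\ot V_\mu\simeq V_{\chi|_A\,\mu}$. This is \eqref{numerical} for $W_\lambda=\ku_\lambda$.
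\end{proof}

Let $\operatorname{char}\ku=0$ and let $q$ be a primitive $n$-th root of unity. The Taft algebra is generated by a group-like element $g$ and an element $x$, with $g^n=1$, $x^n=0$, $gx=qxg$ and $\Delta(x)=x\ot1+g\ot x$. For $n=dm$, the $H$-simple comodule algebra $\mathcal A(d,c)$ considered in \cite{M1} is given in these conventions by
$$h^d=1,\quad y^n=c,\quad hy=q^myh,\qquad h\mapsto g^m\ot h,\quad y\mapsto x\ot1+g\ot y.$$
It is semisimple exactly when $c\neq0$. Mombelli showed that it then gives a dynamical datum for $d=1$, and asked whether this holds for all $d$. By the proposition it does. The simple modules are distinguished by the value of the central element $y^d$, which tensoring with $\chi$ multiplies by $\chi(g^d)$. So the base is $A=\langle g^d\rangle$.

\subsection{Two counterexamples}\label{counter}
Let $\operatorname{char}\ku=0$.

\smallbreak
\emph{Non-projective generators are needed in Theorem \ref{main}.} Let $H=\ku[x,y]$ with $x,y$ primitive, let $L=\ku[\hbar]/(\hbar^2)$ with trivial coaction, and take $J=1+x\ot y\ot\hbar$. For a $J$-Hopf module $Q$ write $\rho(q)=\sum x^iy^j\ot D_{ij}(q)$, with $L$-linear operators $D_{ij}$. The coefficients of $x\ot y$ and $y\ot x$ in \eqref{hopfmod} give
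$$D_{01}\circ D_{10}+\hbar=D_{11}=D_{10}\circ D_{01}.$$
If $Q$ were free of rank $d\geq1$, taking traces would give $d\hbar=0$. So no datum for $J$ has $K$ Morita equivalent to $L$. Here $Q_J\simeq L\oplus\ku$ and $\dim K_J=5$.

\smallbreak
\emph{The criterion \eqref{numerical} can fail for infinite-dimensional $H$.} Let $H=\mathcal O(PGL_2)$, $L=\ku$, and $K=M_2(\ku)$ with the coaction given by conjugation. Both sides of \eqref{numerical} equal $\dim X$. An isomorphism as in (D2) would give a morphism of varieties $U:PGL_2\to GL_2$ that is a section of the projection. For $g\in SL_2$ we would have $U(\bar g)=u(g)\,g$, where $u$ is a nowhere vanishing regular function on $SL_2$, hence a constant. This is impossible, because $g$ and $-g$ have the same image $\bar g$.

\end{document}
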